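\documentclass[a4paper,reqno]{amsart}

\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\two}{{\mathbf{2}}}
\newcommand{\Ord}{\ensuremath{\mathbf{Ord}}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\Coalg}{\text{-}\mathrm{Coalg}}
\newcommand{\Alg}{\text{-}\mathrm{Alg}}
\newcommand{\Emb}{\text{-}\mathrm{Emb}}
\DeclareMathOperator{\Lari}{Lari}
\newcommand{\kz}{{\normalfont\textsc{kz}}}
\newcommand{\lari}{{\normalfont\textsc{lari}}}
\newcommand{\lofs}{{\normalfont\textsc{lofs}}}
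\newcommand{\ofs}{{\normalfont\textsc{ofs}}}
\newcommand{\awfs}{{\normalfont\textsc{awfs}}}

\begin{document}
\title[Reflective lax orthogonal factorisations]
{Reflective lax orthogonal factorisations\\ via the arrow category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18A32. Secondary 18C15, 18D20.}
\keywords{lax orthogonal factorisation system, reflective factorisation system,
  lax idempotent monad, order-enriched category, arrow category.}

\begin{abstract}
  Clementino and L\'opez Franco characterised the \kz-reflective lax orthogonal
  factorisation systems on an order-enriched category by two cancellation
  properties, one for morphisms and one for squares. We prove their theorem
  directly from the definitions, with no use of lifting operations or double
  categories. The part about morphisms rests on a single inequality, and the
  part about squares is the same statement read in the arrow category. The only
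  limit that the argument requires is a terminal object.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Orthogonal factorisation systems (\ofs s) are a classical source of reflections.
In a category with a terminal object, factorising each morphism $X\to 1$ as
$X\to TX\to 1$ produces an idempotent monad $T$ that inverts all the morphisms of
the left class. The \ofs\ is called \emph{reflective} when $T$ inverts no others.
Cassidy, H\'ebert and Kelly~\cite{CHK} showed that this happens exactly when the
left class contains $f$ whenever it contains $g$ and $g\cdot f$.

In a \emph{lax orthogonal factorisation system} (\lofs), a notion due to
Clementino and L\'opez Franco~\cite{CLF16}, diagonal fillers have a universal
property instead of being unique; when the category is enriched in posets, each
lifting problem has a least solution. Formally, a \lofs\ is an algebraic weak
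factorisation system $(\sL,\sR)$, in the sense of~\cite{GT,Garner}, with lax
idempotent comonad and monad. Factorising the morphisms $X\to1$ now produces a lax
idempotent monad $\sR_1$. The place of isomorphisms is taken by left adjoint right
inverses (\lari s), and that of the morphisms inverted by a monad is taken by its
\emph{embeddings}, the morphisms that it turns into \lari s. A \lofs\ is
\emph{\kz-reflective} when its category of $\sL$-coalgebras is the category of
embeddings of a lax idempotent monad.

Our subject is the theorem with which \cite[\S 9]{CLF20} concludes: a sub-\lari\
\lofs\ on a finitely complete order-enriched category is \kz-reflective if and
only if it is cancellative. (These terms are defined in \S\ref{sec:theorem}.) It
is more delicate than its classical ancestor because coalgebras and embeddings
form \emph{non-full} subcategories of the arrow category, so squares have to be
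compared as well as morphisms. The proof in~\cite{CLF20}, the only one known to
us, draws on three earlier sections of that paper. There, \kz-lifting operations
are introduced (\S5); the (co)algebras of a \lofs\ are identified with morphisms
that carry such operations, and are thereby made into double categories in the
manner of~\cite{BG} (\S6); and a Yoneda argument describes embeddings by their
lifting operations against algebras (\S8). The resulting functor from
$\sL$-coalgebras to $\sR_1$-embeddings is then shown to be invertible, first on
objects and afterwards on morphisms.

Two observations allow us to do without this theory. The first is that every
\lofs\ comes with a lax square
\[
  \xymatrix{
    Kf\ar[r]^-{q}\ar[d]_{Rf}\ar@{}[dr]|{\geq}&R_1X\ar[d]^{R_1f}\\
    Y\ar[r]_-{\eta_Y}&R_1Y}
\]
for each $f\colon X\to Y$, where $Kf$ is the object through which $f$ is
factorised. The inequality is a one-line consequence of lax idempotency, and it
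converts a coalgebra structure on $f$ into a right adjoint of $R_1f$
(\S\ref{sec:embeddings}). The second is that squares need no argument of their
own. A \lofs\ on $\C$ acts pointwise on $\C^\two$, and a \emph{morphism} of
coalgebras, of \lari s or of embeddings in $\C$ is the same thing as a coalgebra,
a \lari\ or an embedding in $\C^\two$ (\S\ref{sec:pointwise}). The theorem thus
becomes an equality between two classes of morphisms, and the double category of
coalgebras is replaced by the fact that the left class of a weak factorisation
system is closed under composition.

Several ingredients are borrowed. Cancelling $\eta_Y$ in a naturality square of
the unit (Proposition~\ref{prop:classes}) is the classical step, which
\cite{CLF20} also takes, and Lemma~\ref{l:cancel} is found in that paper too.
Lemma~\ref{l:sections} belongs to the theory of Kock~\cite{Kock} and
Escard\'o~\cite{Escardo}. For factorisations in which the lax square above is a
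comma-object by construction, the passage from it to a right adjoint appears
in~\cite[\S10]{CLF20} and~\cite[\S2.5]{CLF17}. Pointwise algebraic weak
factorisation systems are studied in~\cite{Garner} and~\cite[\S4]{Riehl}. What we
contribute is the shorter route through these facts, and each fact that we need is
proved below.

Sections~\ref{sec:monads} and~\ref{sec:lofs} contain the definitions and three
standard lemmas. Appendix~\ref{sec:appendix}, on which the proof does not depend,
checks that two of our definitions agree with the differently worded ones
of~\cite{CLF20}.

\section{Adjunctions and lax idempotent monads}
\label{sec:monads}

Throughout, $\C$ is an \emph{\Ord-category}: its hom-sets are posets and its
composition is monotone. All functors, monads and comonads are assumed to be
monotone on hom-sets. A morphism $(u,v)\colon f\to f'$ of the arrow category
$\C^\two$ is a commutative square
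\begin{equation}
  \label{eq:square}
  \vcenter{\xymatrix{
      X\ar[r]^u\ar[d]_f&X'\ar[d]^{f'}\\
      Y\ar[r]_v&Y'}}
\end{equation}
and these are ordered componentwise. We write $f\dashv r$ when $1\leq r\cdot f$
and $f\cdot r\leq 1$. Adjunctions compose and are preserved by functors. By
antisymmetry, a morphism has at most one right adjoint.

\begin{df}
  \label{df:lari}
  A morphism $f$ is a \lari\ if there is an $r$ with $r\cdot f=1$ and
  $f\cdot r\leq1$. The subcategory $\Lari(\C)\subseteq\C^\two$ has the \lari s as
  objects; its morphisms are the squares~\eqref{eq:square} that satisfy
  $u\cdot r=r'\cdot v$, where $f\dashv r$ and $f'\dashv r'$.
\end{df}

We shall say that a class of morphisms has the \emph{cancellation property} if it
contains $f$ whenever it contains $g$ and $g\cdot f$.

\begin{lemma}
  \label{l:cancel}
  In any \Ord-category, the \lari s have the cancellation property.
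\end{lemma}
\begin{proof}
  Let $g$ and $g\cdot f$ be \lari s, with right adjoints $r$ and $t$. Then
  $(t\cdot g)\cdot f=1$, and
  $f\cdot(t\cdot g)=r\cdot(g\cdot f\cdot t)\cdot g\leq r\cdot g=1$.
\end{proof}

\begin{df}
  A monad $(T,\eta,\mu)$ is \emph{lax idempotent} if $T\eta\leq\eta T$. A comonad
  $(G,\varepsilon,\delta)$ is \emph{lax idempotent} if
  $G\varepsilon\leq\varepsilon G$. The two notions are dual under reversing
  morphisms and keeping inequalities.
\end{df}

\begin{lemma}
  \label{l:sections}
  For a lax idempotent comonad $(G,\varepsilon,\delta)$, there is at most one
  $a\colon A\to GA$ with $\varepsilon_A\cdot a=1$, and any such $a$ is a coalgebra
  structure.
\end{lemma}
\begin{proof}
  From $1=G\varepsilon_A\cdot Ga\leq\varepsilon_{GA}\cdot Ga=a\cdot\varepsilon_A$
  we get $\varepsilon_A\dashv a$, so $a$ is unique. The same argument gives
  $\varepsilon_{GA}\dashv\delta_A$. Hence $\delta_A\cdot a$ and $Ga\cdot a$ are
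  both right adjoint to
  $\varepsilon_A\cdot\varepsilon_{GA}=\varepsilon_A\cdot G\varepsilon_A$, and they
  must be equal.
\end{proof}

\section{Lax orthogonal factorisations and their left maps}
\label{sec:lofs}

A \emph{functorial factorisation} on $\C$ is given by a functor
$K\colon\C^\two\to\C$ and a factorisation $X\xrightarrow{Lf}Kf\xrightarrow{Rf}Y$
of each $f\colon X\to Y$, such that
\begin{equation}
  \label{eq:natural}
  K(u,v)\cdot Lf=Lf'\cdot u
  \qquad\text{and}\qquad
  Rf'\cdot K(u,v)=v\cdot Rf
\end{equation}
for each square~\eqref{eq:square}. Then $L$ and $R$ are endofunctors of $\C^\two$,
with $L(u,v)=(u,K(u,v))$ and $R(u,v)=(K(u,v),v)$.

\begin{df}
  \label{df:lofs}
  An \emph{algebraic weak factorisation system} (\awfs) is a functorial
  factorisation together with a comonad $\sL=(L,\Phi,\Sigma)$ and a monad
  $\sR=(R,\Lambda,\Pi)$ whose structure has the form
  \[
    \Phi_f=(1,Rf),\qquad\Sigma_f=(1,\sigma_f),\qquad
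    \Lambda_f=(Lf,1),\qquad\Pi_f=(\pi_f,1).
  \]
  One also asks that the pairs $(\sigma_f,\pi_f)$ form a distributive law
  $LR\Rightarrow RL$, an axiom that we shall never use. An \awfs\ is a \emph{lax
    orthogonal factorisation system} (\lofs) if $\sL$ and $\sR$ are lax
  idempotent, that is, if for all $f$
  \begin{equation}
    \label{eq:lofs}
    K(1,Rf)\leq RLf
    \qquad\text{and}\qquad
    K(Lf,1)\leq LRf.
  \end{equation}
\end{df}

Let $(\sL,\sR)$ be a \lofs. A \emph{splitting} of $f\colon X\to Y$ will be a
morphism $s\colon Y\to Kf$ with
\[
  s\cdot f=Lf\qquad\text{and}\qquad Rf\cdot s=1,
\]
and we call $f$ a \emph{left map} if it has one. The right inverses of $\Phi_f$
are precisely the pairs $(1,s)$ with $s$ a splitting. By Lemma~\ref{l:sections},
therefore, splittings are unique and are the same as $\sL$-coalgebra structures.
This identifies $\sL\Coalg$ with the subcategory of $\C^\two$ whose objects are
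the left maps and whose morphisms are the squares~\eqref{eq:square} that satisfy
\begin{equation}
  \label{eq:coalgmor}
  K(u,v)\cdot s=s'\cdot v,
\end{equation}
where $s$ and $s'$ are the splittings of $f$ and $f'$.

\begin{lemma}
  \label{l:compose}
  Each $Lf$ is a left map, and left maps are closed under composition.
\end{lemma}
\begin{proof}
  The morphism $\sigma_f$ is a splitting of $Lf$. If $f$ has a splitting $s$, then
  any square $(h,k)\colon f\to Rm$ has the diagonal filler
  $d=\pi_m\cdot K(h,k)\cdot s$, because
  \[
    d\cdot f=\pi_m\cdot LRm\cdot h=h,
    \qquad
    Rm\cdot d=RRm\cdot K(h,k)\cdot s=k\cdot Rf\cdot s=k.
  \]
  Now let $m=g\cdot f$ with $f$ and $g$ left maps. Take a filler $d$ of
  $(Lm,g)\colon f\to Rm$, and then a filler $e$ of $(d,1)\colon g\to Rm$. We have
  $e\cdot m=d\cdot f=Lm$ and $Rm\cdot e=1$, so $e$ is a splitting of $m$.
\end{proof}

\section{Left maps as embeddings}
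\label{sec:embeddings}

\begin{df}
  \label{df:emb}
  Let $\sT=(T,\eta,\mu)$ be a monad on $\C$. A morphism $f\colon X\to Y$ is a
  \emph{$\sT$-embedding} if its image under the free algebra functor is a \lari\
  in $\sT\Alg$; that is, if some morphism of free algebras $r\colon TY\to TX$
  satisfies $r\cdot Tf=1$ and $Tf\cdot r\leq1$. The subcategory
  $\sT\Emb\subseteq\C^\two$ has the $\sT$-embeddings as objects; its morphisms are
  the squares~\eqref{eq:square} that satisfy $Tu\cdot r=r'\cdot Tv$, where
  $Tf\dashv r$ and $Tf'\dashv r'$.
\end{df}

For the rest of the section, $(\sL,\sR)$ is a \lofs\ on an \Ord-category $\C$ with
a terminal object. The morphisms ${!_X}\colon X\to1$ span a full subcategory of
$\C^\two$ isomorphic to $\C$. Since $R$ preserves codomains, $\sR$ restricts to a
lax idempotent monad $\sR_1=(R_1,\eta,\mu)$ on $\C$, with
\[
  R_1X=K(!_X),\qquad R_1f=K(f,1),\qquad\eta_X=L(!_X),\qquad\mu_X=\pi_{!_X}.
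\]

\begin{lemma}
  \label{l:key}
  Every left map is an $\sR_1$-embedding.
\end{lemma}
\begin{proof}
  For any $f\colon X\to Y$, the two composites
  \[
    f\xrightarrow{(1,\,!_Y)}{!_X}\xrightarrow{(f,1)}{!_Y}
    \qquad\text{and}\qquad
    f\xrightarrow{(Lf,1)}Rf\xrightarrow{(Rf,\,!_Y)}{!_Y}
  \]
  are equal in $\C^\two$. Put $q=K(1,!_Y)\colon Kf\to R_1X$. Then
  $q\cdot Lf=\eta_X$ by~\eqref{eq:natural}, while \eqref{eq:lofs}
  and~\eqref{eq:natural} give
  \[
    R_1f\cdot q=K(Rf,!_Y)\cdot K(Lf,1)\leq K(Rf,!_Y)\cdot LRf=\eta_Y\cdot Rf.
  \]
  If $s$ is a splitting of $f$, it follows that $q\cdot s\cdot f=\eta_X$ and
  $R_1f\cdot q\cdot s\leq\eta_Y$. The morphism of free algebras
  $r=\mu_X\cdot R_1(q\cdot s)$ therefore satisfies
  \begin{gather*}
    r\cdot R_1f=\mu_X\cdot R_1\eta_X=1,\\
    R_1f\cdot r=\mu_Y\cdot R_1(R_1f\cdot q\cdot s)\leq\mu_Y\cdot R_1\eta_Y=1.
    \qedhere
  \end{gather*}
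\end{proof}

\begin{prop}
  \label{prop:classes}
  If the left maps include the \lari s and have the cancellation property, then
  they are exactly the $\sR_1$-embeddings.
\end{prop}
\begin{proof}
  One inclusion is Lemma~\ref{l:key}. If $f\colon X\to Y$ is an $\sR_1$-embedding,
  then $R_1f$ is a \lari\ in $\C$, and so a left map. By Lemma~\ref{l:compose},
  $\eta_X$, $\eta_Y$ and $R_1f\cdot\eta_X=\eta_Y\cdot f$ are left maps. Cancelling
  $\eta_Y$, we find that $f$ is one too.
\end{proof}

\section{Reflective {\normalfont\textsc{lofs}s}}
\label{sec:reflective}

Proposition~\ref{prop:classes} makes no mention of squares. It holds, however, in
every \Ord-category with a terminal object, and we are going to apply it to
$\D=\C^\two$.

\subsection{Pointwise factorisations}
\label{sec:pointwise}

The square~\eqref{eq:square} can be read as a morphism of $\D$ in two ways:
horizontally, as $(u,v)\colon f\to f'$, and vertically, as $(f,f')\colon u\to v$.
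A \lofs\ $(\sL,\sR)$ on $\C$ factorises the second of these,
by~\eqref{eq:natural}, as
\[
  u\xrightarrow{(Lf,Lf')}K(u,v)\xrightarrow{(Rf,Rf')}v.
\]
This is part of a \lofs\ $(\bar\sL,\bar\sR)$ on $\D$, all of whose structure is
defined in the same componentwise fashion. A commutative square of $\D$ from
$(f,f')$ to $(g,g')$ has components $(h,k)\colon f\to g$ and
$(h',k')\colon f'\to g'$, and it is sent to $(K(h,k),K(h',k'))$. The
comultiplication and multiplication are given by $(\sigma_f,\sigma_{f'})$ and
$(\pi_f,\pi_{f'})$. These three pairs are morphisms of $\D$ because $K$ is a
functor and $\sigma$ and $\pi$ are natural. The axioms are inherited from $\C$,
since composition, equality and inequality in $\D$ are componentwise.

Likewise, a monad $\sT$ on $\C$ induces a monad $\bar\sT$ on $\D$, which sends
$(f,f')\colon u\to v$ to $(Tf,Tf')\colon Tu\to Tv$ and has unit
$(\eta_X,\eta_{X'})$ and multiplication $(\mu_X,\mu_{X'})$ at $u$. If $1$ is
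terminal in $\C$, then its identity morphism is terminal in $\D$, with
${!_u}=(!_X,!_{X'})$. The formulas that precede Lemma~\ref{l:key} then show that
\begin{equation}
  \label{eq:restrict}
  (\bar\sR)_1=\overline{\sR_1}.
\end{equation}

\begin{lemma}
  \label{l:transpose}
  Given a square~\eqref{eq:square}, the morphism $(f,f')\colon u\to v$ of $\D$ is
  \begin{enumerate}
  \item a left map for $(\bar\sL,\bar\sR)$ if and only if $(u,v)\colon f\to f'$
    lies in $\sL\Coalg$;
  \item a \lari\ if and only if $(u,v)\colon f\to f'$ lies in $\Lari(\C)$;
  \item a $\bar\sT$-embedding if and only if $(u,v)\colon f\to f'$ lies in
    $\sT\Emb$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A splitting of $(f,f')$ consists of splittings $s$ of $f$ and $s'$ of $f'$ such
  that $(s,s')$ is a morphism $v\to K(u,v)$ of $\D$. The last requirement is the
  equation~\eqref{eq:coalgmor}.

  In the same way, $(f,f')$ is a \lari\ precisely when $f$ and $f'$ are \lari s
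  whose right adjoints form a morphism $(r,r')\colon v\to u$, which means
  $u\cdot r=r'\cdot v$. Finally, a morphism $(r,r')\colon Tv\to Tu$ of $\D$ is a
  pair with $Tu\cdot r=r'\cdot Tv$, and it is a morphism of free
  $\bar\sT$-algebras precisely when $r$ and $r'$ are morphisms of free
  $\sT$-algebras. So it exhibits $(f,f')$ as a $\bar\sT$-embedding precisely when
  $r$ and $r'$ exhibit $f$ and $f'$ as $\sT$-embeddings.
\end{proof}

\subsection{The characterisation}
\label{sec:theorem}

The following two notions come from~\cite[\S9]{CLF20}; on the wording of the
first, see Appendix~\ref{sec:appendix}.

\begin{df}
  \label{df:reflective}
  A \lofs\ $(\sL,\sR)$ on $\C$ is \emph{\kz-reflective} if $\sL\Coalg=\sT\Emb$, as
  subcategories of $\C^\two$, for some lax idempotent monad $\sT$ on $\C$.
\end{df}

\begin{df}
  \label{df:cancellative}
  A \lofs\ $(\sL,\sR)$ is \emph{cancellative} if its left maps have the
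  cancellation property and, for each commutative diagram
  \[
    \xymatrix@R=.6cm{
      \cdot\ar[r]^u\ar[d]_f&\cdot\ar[d]^{f'}\\
      \cdot\ar[r]^v\ar[d]_g&\cdot\ar[d]^{g'}\\
      \cdot\ar[r]^w&\cdot}
  \]
  in which the lower square and the outer rectangle lie in $\sL\Coalg$, the upper
  square lies in $\sL\Coalg$ as well.
\end{df}

Stated in this way, the second condition contains the first, as the case in which
$u$, $v$ and $w$ are identities. By Lemma~\ref{l:transpose}, then, $(\sL,\sR)$ is
cancellative if and only if the left maps of $(\bar\sL,\bar\sR)$ have the
cancellation property.

\begin{thm}
  \label{thm:main}
  Let $(\sL,\sR)$ be a \lofs\ on an \Ord-category $\C$ with a terminal object. The
  following are equivalent.
  \begin{enumerate}
  \item\label{it:canc} $(\sL,\sR)$ is cancellative and
    $\Lari(\C)\subseteq\sL\Coalg$.
  \item\label{it:emb} $\sL\Coalg=\sR_1\Emb$.
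  \item\label{it:refl} $(\sL,\sR)$ is \kz-reflective.
  \end{enumerate}
\end{thm}
\begin{proof}
  Let $\mathcal{L}$ be the class of left maps of $(\bar\sL,\bar\sR)$. A
  subcategory of $\C^\two$ is determined by its morphisms, so
  Lemma~\ref{l:transpose} turns each condition into a statement about
  $\mathcal{L}$. Condition~(\ref{it:canc}) says that $\mathcal{L}$ has the
  cancellation property and contains the \lari s of $\D$. The equality
  $\sL\Coalg=\sT\Emb$ says that $\mathcal{L}$ is the class of
  $\bar\sT$-embeddings.

  In view of~\eqref{eq:restrict}, the implication
  (\ref{it:canc})$\Rightarrow$(\ref{it:emb}) is Proposition~\ref{prop:classes} for
  $(\bar\sL,\bar\sR)$. As $\sR_1$ is lax idempotent, (\ref{it:emb})
  implies~(\ref{it:refl}). If (\ref{it:refl}) holds, $\mathcal{L}$ consists of the
  morphisms that a functor $\D\to\bar\sT\Alg$ sends to \lari s. It contains the
  \lari s, because functors preserve them, and it has the cancellation property by
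  Lemma~\ref{l:cancel}. This is~(\ref{it:canc}).
\end{proof}

To recover the statement of~\cite{CLF20}, suppose that $\C$ is finitely complete,
so that each $f\colon X\to Y$ has a comma-object $f\downarrow Y$. Morphisms into
it are pairs $\langle x,y\rangle$ with $f\cdot x\leq y$. There is a functorial
factorisation $f=Mf\cdot Ef$, where $Ef=\langle1,f\rangle$ and $Mf$ is the
projection to $Y$; a square $(u,v)$ acts by
$\langle x,y\rangle\mapsto\langle u\cdot x,v\cdot y\rangle$. A \lofs\ $(\sL,\sR)$
is called \emph{sub-\lari} in~\cite{CLF20} if it receives a morphism from the
\awfs\ carried by this factorisation. All we need to know about such a morphism is
that it is a natural family $\varphi_f\colon f\downarrow Y\to Kf$ with
$\varphi_f\cdot Ef=Lf$ and $Rf\cdot\varphi_f=Mf$.

\begin{cor}[Clementino--L\'opez Franco]
  \label{cor:main}
  A sub-\lari\ \lofs\ on a finitely complete \Ord-category is \kz-reflective if
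  and only if it is cancellative.
\end{cor}
\begin{proof}
  A \lari\ $f$ with right adjoint $r$ has the splitting
  $s=\varphi_f\cdot\langle r,1\rangle$. If $(u,v)\colon f\to f'$ lies in
  $\Lari(\C)$, then
  \[
    K(u,v)\cdot s=\varphi_{f'}\cdot\langle u\cdot r,v\rangle
    =\varphi_{f'}\cdot\langle r'\cdot v,v\rangle=s'\cdot v.
  \]
  Thus $\Lari(\C)\subseteq\sL\Coalg$, and Theorem~\ref{thm:main} applies.
\end{proof}

\appendix
\section{Comparison of definitions}
\label{sec:appendix}

In~\cite[\S4]{CLF20}, a \lofs\ is defined by asking for either one of the
inequalities~\eqref{eq:lofs}, and the two are then proved equivalent by means of
the composition of coalgebras. Here is a direct verification.

\begin{lemma}
  If an \awfs\ satisfies one of the inequalities~\eqref{eq:lofs} for all $f$, then
  it satisfies the other.
\end{lemma}
\begin{proof}
  By duality, we may assume the second. If $d$ is a diagonal filler of a square
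  $(h,k)\colon g\to m$, then
  \[
    K(h,k)=K(d\cdot Rg,k)\cdot K(Lg,1)\leq K(d\cdot Rg,k)\cdot LRg
    =Lm\cdot d\cdot Rg,
  \]
  an inequality that also occurs in~\cite[\S5]{CLF20}. The square
  $\Lambda_f\cdot\Phi_f\cdot\Phi_{Lf}\colon LLf\to Rf$ has the filler $RLf$, so
  \[
    K(Lf,1)\cdot K(1,Rf)\cdot K(1,RLf)\leq LRf\cdot RLf\cdot RLLf.
  \]
  Compose with $\pi_f$ on the left and $\sigma_{Lf}$ on the right. The unit and
  counit axioms remove the outer factors on both sides, leaving $K(1,Rf)\leq RLf$.
\end{proof}

In~\cite[\S9]{CLF20}, a \lofs\ is said to be \kz-reflective when it is isomorphic
to some $\Psi(\sT)$. Here $\sT$ is a lax idempotent monad for which the inclusion
$\sT\Emb\to\C^\two$ has a right adjoint, and $\Psi(\sT)$ denotes the \lofs\ whose
category of coalgebras is isomorphic to $\sT\Emb$ over $\C^\two$. For
subcategories of $\C^\two$, to be isomorphic over $\C^\two$ is to be equal.
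Moreover, when $\sL\Coalg=\sT\Emb$ the required right adjoint is provided by the
cofree coalgebras. The agreement with Definition~\ref{df:reflective} thus comes
down to the following fact, which the notation $\Psi(\sT)$ presupposes. An
isomorphism of \lofs s is a natural isomorphism $\varphi\colon K\to K'$ such that
$(1,\varphi)$ is a morphism of comonads and $(\varphi,1)$ is a morphism of monads.

\begin{lemma}
  Two \lofs s $(\sL,\sR)$ and $(\sL',\sR')$ on $\C$ are isomorphic if and only if
  $\sL\Coalg=\sL'\Coalg$.
\end{lemma}
\begin{proof}
  Isomorphic comonads have isomorphic categories of coalgebras over $\C^\two$.
  Conversely, if $\sL\Coalg=\sL'\Coalg$, the comonads $\sL$ and $\sL'$ arise from
  two right adjoints of the same functor, so they are isomorphic. The isomorphism
  respects counits, and hence has components $(1,\varphi_f)$ with
  $\varphi_f\cdot Lf=L'f$ and $R'f\cdot\varphi_f=Rf$. Then $(\varphi,1)$ is a
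  natural isomorphism $R\to R'$ that respects units. Transporting $\Pi$ along it
  yields a left inverse of $\Lambda'R'$, which equals $\Pi'$ by the dual of
  Lemma~\ref{l:sections}. So $(\varphi,1)$ is a morphism of monads.
\end{proof}

\end{document}
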